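\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{ex}[defn]{Example}

\DeclareSymbolFont{largesymbols}{OMX}{yhex}{m}{n}
\DeclareMathAccent{\wideparen}{\mathord}{largesymbols}{"F3}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
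\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\tU}{\tilde{\mathbf U}}\newcommand{\tV}{\tilde{\mathbf V}}
\newcommand{\tX}{\tilde{\mathbf X}}\newcommand{\tY}{\tilde{\mathbf Y}}
\newcommand{\Z}{\mathbb Z}\newcommand{\fm}{\mathfrak m}
\newcommand{\wD}{\wideparen{\mathcal D}}
\newcommand{\wo}{\mathbin{\wideparen{\otimes}}}
\newcommand{\congs}{\stackrel{\cong}{\longrightarrow}}
\newcommand{\be}{\begin{enumerate}[(a)]}\newcommand{\ee}{\end{enumerate}}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Imprimitivity for equivariant $\mathcal D$-modules]{Imprimitivity and the induction equivalence for equivariant $\mathcal D$-modules on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

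\begin{abstract}
Let a $p$-adic Lie group $G$ act continuously on a smooth rigid analytic space. We extend Ardakov's Induction Equivalence to coadmissible equivariant $\cD$-modules supported on an arbitrary closed $G$-stable subset of the Huber space. For the orbit of a Zariski closed subset, we show that the equivalence holds \'etale locally if and only if the orbit is regular and proper. For proper orbits that are not regular, induction is still fully faithful on modules having no sections supported on the self-intersections, but we construct a simple module that does not occur in any induced module.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equivariant $\cD$-modules with prescribed support}
Throughout, $K$ is a complete non-Archimedean field of mixed characteristic $(0,p)$ with $|p|=1/p$, $\bX$ is a smooth rigid $K$-analytic space with Huber space $\tX$, and $G$ is a $p$-adic Lie group acting continuously on $\bX$. Ardakov \cite{EqDCap} defined the category $\cC_{\bX/G}$ of coadmissible $G$-equivariant $\cD$-modules. When $\bX$ is a flag variety, it describes the admissible locally analytic representations of $G$ with trivial infinitesimal character. For a closed subset $Z$ of $\tX$, let $\cC^Z_{\bX/G}$ be the full subcategory of objects supported on $Z$, and let $\cH^0_Z$ be the functor of local sections supported on $Z$. In this notation a subset of $\bX$ stands for its closure in $\tX$.

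Let $\bY\subseteq\bX$ be Zariski closed, with stabiliser $G_\bY$. We say that \emph{the induction equivalence holds for $(\bX,\bY,G)$} if $\cH^0_\bY$ sends $\cC^{G\bY}_{\bX/G}$ into $\cC^\bY_{\bX/G_\bY}$ and is an equivalence between these categories. The orbit of $\bY$ is \emph{regular} if $\bY\cap g\bY=\emptyset$ for all $g\notin G_\bY$. The main theorem of \cite{Ard} states that the induction equivalence holds provided that $\bX$ is separated, $\bY$ is irreducible and quasi-compact, the orbit of $\bY$ is regular, and $G/G_\bY$ is compact. The later work of Ardakov and Schmidt \cite{AS} quotes it in the same form.

The conditions on $\bX$ and $\bY$ alone are easily removed. They serve to verify the Local Stabiliser Condition \cite[Definition 2.5.6]{Ard}, and that condition follows at once from regularity. This paper is about the remaining restrictions: that the support is a single orbit of a Zariski closed set, that the stabiliser is co-compact, and that the orbit is regular.

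\subsection{The main result}
Call a topological space \emph{totally separated} if any two of its points are separated by a clopen subset. Given closed subgroups $G_s$ indexed by the points of a $G$-set $S$, we consider equivariant families of objects $\cN_s\in\cC_{\bX/G_s}$. Such a family is \emph{summable} if, on a small affinoid and at any one level of the Fr\'echet--Stein structure, it is non-zero on only finitely many orbits of a compact open subgroup; see Definition \ref{Summable}. We write $\prod'$ for the full subcategory of summable families in a product of categories.

\begin{MainThm}\label{A}
Let $Z$ be a closed $G$-stable subset of $\tX$. Let $S$ be a totally separated space on which $G$ acts by homeomorphisms, and let $f:Z\to S$ be a continuous equivariant surjection, with fibres $Z_s$. Then
\[ \cC^Z_{\bX/G}\congs \sideset{}{'}\prod_{s\in G\backslash S}\cC^{Z_s}_{\bX/G_s},\qquad \cM\mapsto\left(\cH^0_{Z_s}(\cM)\right)_s\]
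is an equivalence of categories. A quasi-inverse is the induction functor of \S\ref{IndSect}.
\end{MainThm}

The fibres need not be Zariski closed, their stabilisers need not be co-compact, and there may be infinitely many orbits, closed or not. Every $Z$ has a canonical map $f$, namely the projection onto its set of quasi-components, topologised by the images of the clopen subsets of $Z$. This gives a form of the induction equivalence with no hypotheses.

\begin{cor}
For every closed $G$-stable $Z\subseteq\tX$ we have $\cC^Z_{\bX/G}\cong\prod'_Y\cC^Y_{\bX/G_Y}$, where $Y$ runs over representatives for the $G$-orbits of quasi-components of $Z$.
\end{cor}

Together with the equivariant Kashiwara equivalence \cite[Theorem B]{Ard}, Theorem \ref{A} classifies the modules supported on any closed set of rational points. The case of one orbit with co-compact stabiliser is \cite[Corollary 1.3.2]{Ard}.

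\begin{cor}\label{Points}
Let $\bX$ be quasi-separated, and let $Z\subseteq\bX(K)$ be $G$-stable and closed in $\tX$. Then $\cC^Z_{\bX/G}$ is anti-equivalent to the category of $G$-equivariant families $(V_x)_{x\in Z}$ of admissible smooth $G_x$-representations such that, for every affinoid subdomain $\bU$ and every compact open subgroup $J$ of $G$, the set $\{x\in Z\cap\bU: V_x^{J_x}\neq0\}$ meets only finitely many $J$-orbits.
\end{cor}

We deduce Theorem \ref{A} from an analogue of Mackey's imprimitivity theorem \cite{Mackey}. The passage to the limit in its proof is modelled on \cite[Theorem 2.4.7]{Ard}. The additional ingredient is that a Boolean algebra of idempotents acts on a Noetherian module through a finite quotient; this replaces all compactness assumptions on orbits.

\subsection{The exact conditions for a single orbit}
\begin{defn}
The orbit of a Zariski closed subset $\bY$ is \emph{proper} if $\{gG_\bY:g\bY\cap\bU\neq\emptyset\}$ is a compact subset of $G/G_\bY$ for every affinoid subdomain $\bU$.
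\end{defn}

This holds when $G/G_\bY$ is compact. It also holds, for example, for every point of the Drinfeld upper half plane under $\mathrm{SL}_2(\mathbb Q_p)$, where the stabilisers are compact.

\begin{MainThm}\label{B}
Let $\bY$ be any Zariski closed subset of $\bX$.
\be
\item Suppose that the orbit of $\bY$ is regular. Then the induction equivalence holds for $(\bX,\bY,G)$ if and only if this orbit is proper.
\item Suppose that every point of $\bX$ has compact stabiliser and proper orbit, for example that $G$ is compact. Then the induction equivalence holds for $(\bX,\bY,G)$ if and only if the orbit of $\bY$ is regular and proper.
\item In general, the orbit of $\bY$ is regular and proper if and only if the induction equivalence holds for $(\bX',\varphi^{-1}\bY,G)$ for every equivariant \'etale surjection $\varphi:\bX'\to\bX$ of spaces with continuous $G$-action.
\ee
\end{MainThm}

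Example \ref{Alt} shows that one cannot take only $\bX'=\bX$ in (c). There $\bY$ is reducible; we do not know whether an irreducible example exists. The necessity in (a) rests on a module built from differential forms on $\bY$, which we show to be non-zero at every level by using the failure of the Poincar\'e Lemma on closed discs.

\subsection{Orbits that are not regular}
Ardakov and Schmidt \cite[Theorem C]{AS} prove that certain weakly holonomic modules have simple induction, assuming among other things that the self-intersections of $G\bY$ lie in the orbit of one Zariski closed set of smaller dimension. They also study the local cohomology of the induced module in that setting. The next result needs neither assumption. Write $\tY$ for the closure of $\bY$ in $\tX$.

\begin{MainThm}\label{C}
Let $\bY$ be a Zariski closed subset with proper orbit, let $P=G_\bY$, and let $\Delta:=\bigcup_{g\notin P}(\tY\cap g\tY)$.
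\be
\item Induction is an equivalence between $\cC^\bY_{\bX/P}$ and the category of pairs $(\cM,e)$, where $\cM\in\cC_{\bX/G}$ and $e$ is a system of imprimitivity on $\cM$ over $G/P$ (Definition \ref{System}) such that $e_C\cM$ is supported on $C\tY$ for every clopen $C\subseteq G/P$.
\item If no non-zero local section of $\cN\in\cC^\bY_{\bX/P}$ has support contained in $\Delta$, then $\cN\cong\cH^0_\bY(\ind_P^G\cN)$. The functor $\ind_P^G$ is fully faithful on such objects.
\item If $\bY$ is irreducible, then (b) applies whenever no non-zero local section of $\cN$ has nowhere dense support in $\tY$.
\ee
\end{MainThm}

One might hope that the induction equivalence also survives on simple objects, or modulo the objects supported on the self-intersections. Both statements fail already for two lines meeting transversally.

\begin{MainThm}\label{D}
Let $G=\Z/2\Z$ act on $\bX=\Sp K\langle x,y\rangle$ by exchanging $x$ and $y$, and let $\bY=\{y=0\}$. There is a simple object $\cM$ of $\cC^{G\bY}_{\bX/G}$, not supported at the origin, which is not a subquotient of $\ind_1^G\cN$ for any $\cN\in\cC^\bY_{\bX}$. The sheaf $\cH^0_\bY(\cM)$ is non-zero but has no non-zero global section, so it is not coadmissible.
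\end{MainThm}

The construction uses $p$-adic Liouville exponents. Bitoun and Bode \cite{BB} showed that such exponents can obstruct the coadmissibility of direct images.

\section{The induction equivalence for arbitrary supports}

\subsection{Coadmissible modules}\label{Prelim}
If $A=\varprojlim A_n$ is a Fr\'echet--Stein algebra and $M$ is a coadmissible $A$-module, we call $M_n:=A_n\otimes_AM$ its \emph{$n$-th level}. By \cite[\S3]{ST}, coadmissible modules correspond to systems of finitely generated $A_n$-modules $M_n$ with $A_n\otimes_{A_{n+1}}M_{n+1}\cong M_n$. Moreover $M\mapsto M_n$ is exact, $M\to M_n$ has dense image, and closed submodules and their quotients are coadmissible.

A collection $(M^i)$ of coadmissible modules is \emph{null} if, for each $n$, we have $M^i_n=0$ for all but finitely many $i$. This condition appears in \cite[Corollary 2.3]{Bode}.

\begin{lem}\label{Null}
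If $(M^i)$ is null, then $\prod M^i$ is coadmissible with levels $\bigoplus_iM^i_n$, and it is the coproduct of the $M^i$ among coadmissible modules. For a continuous homomorphism $A\to A'$ of Fr\'echet--Stein algebras, $A'\wo_A-$ preserves null collections and their products. In particular, being null does not depend on the presentation of $A$.
\end{lem}
\begin{proof}
The finite direct sums $\bigoplus_iM^i_n$ form a system as above, with limit $\prod M^i$, and morphisms can be defined level by level. For the second statement, each map $A\to A'_m$ factors through some $A_n$.
\end{proof}

We use the basis $\bX_w(\cT)$ of affinoid subdomains and the notion of a small pair $(\bU,H)$ from \cite[\S3.4]{EqDCap}. Every $\bU\in\bX_w(\cT)$ forms a small pair with every sufficiently small compact open subgroup $H$. We need the following facts.

\begin{enumerate}[(F1)]
\item Let $(\bU,H)$ be small. There are a Lie lattice $\cL\subset\cT(\bU)$, a topologically nilpotent $\pi\in K^\times$ and open normal subgroups $H_0\geq H_1\geq\cdots$ of $H$ with trivial intersection, such that $H_n$ acts on $\cO(\bU)$ through $\exp(p^\epsilon\pi^n\cL)$, with $\epsilon=1$ for odd $p$ and $\epsilon=2$ for $p=2$. Let $D_n:=\widehat{U(\pi^n\cL)}_K$. These data can be chosen so that for every closed $B\leq H$,
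\[\wD(\bU,B)=\varprojlim D_n(B),\qquad D_n(B):=D_n\rtimes_{B\cap H_n}B=D_n\rtimes_{H_n}BH_n\]
is a Fr\'echet--Stein presentation. Here $D_n(B)$ is a crossed product of $D_n$ with $BH_n/H_n$, and $\cD(\bU)\rtimes B$ is dense in $\wD(\bU,B)$. For $B'$ open in $B$ we have $\wD(\bU,B)=\wD(\bU,B')\otimes_{K[B']}K[B]$. Hence the $n$-th level of a coadmissible $\wD(\bU,B)$-module $N$ is $D_n\otimes_{\wD(\bU,B\cap H_n)}N$. See \cite[Lemma 3.3.4, Theorem 3.4.8, Proposition 3.4.10]{EqDCap}.

\item If $(\bU,H)$ is small, then $\Gamma(\bU,-)$ is an equivalence from $\cC_{\bU/H}$ to coadmissible $\wD(\bU,H)$-modules. Thus for $\cM\in\cC_{\bX/G}$ the module $\cM(\bU)$ is coadmissible, and
\[\wD(\bV,H)\wo_{\wD(\bU,H)}\cM(\bU)\congs\cM(\bV)\]
if $\bV\subseteq\bU$ and $(\bV,H)$ is also small. Conversely, an equivariant presheaf of Fr\'echet $\cD$-modules on $\bX_w(\cT)$ with continuous structure maps, having these two properties for arbitrarily small $H$, extends uniquely to an object of $\cC_{\bX/G}$. See \cite[Theorem 3.5.11, Definition 3.6.7, Theorem 4.4.3]{EqDCap} and \cite[Theorem 9.1]{DCapOne}.

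\item For $\bV\subseteq\bU$ as in (F2), after discarding finitely many $n$ one may use the same groups $H_n$ for $\bU$ and $\bV$, and restriction then extends to the algebras $D_n(B)$. See \cite[\S7.6]{DCapOne} and \cite[Lemma 4.3.5, Proposition 4.3.6]{EqDCap}.

\item The action $G\times\tX\to\tX$ is continuous \cite[Lemma 2.1.13]{Ard}. Consequently $QW$ is closed when $Q\subseteq G$ is compact and $W\subseteq\tX$ is closed. Quasi-compact admissible open subsets of an affinoid subdomain have open stabilisers \cite[Definition 3.1.8]{EqDCap}.
\end{enumerate}

If $W\subseteq\tX$ is closed, then $\cH^0_W(\cM)(\bU)$ is closed in $\cM(\bU)$: it is the common kernel of the restrictions to the affinoids $\bV\subseteq\bU$ with $\tV\cap W=\emptyset$.

\begin{lem}\label{Glue}
Let $\cE$ be a $G$-equivariant presheaf of $\cD$-modules on $\bX_w(\cT)$. For each small $(\bU,H)$, let a $\cD(\bU)\rtimes H$-linear map with dense image from $\cE(\bU)$ to a coadmissible $\wD(\bU,H)$-module $E[\bU,H]$ be given. Suppose that
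\begin{enumerate}[(i)]
\item for $J$ open in $H$, the identity of $\cE(\bU)$ extends to a homeomorphism $E[\bU,J]\to E[\bU,H]$;
\item each $g\in G$ extends to a continuous map $E[\bU,H]\to E[g\bU,gHg^{-1}]$;
\item for $\bV\subseteq\bU$ with $(\bV,H)$ small, restriction extends continuously and induces an isomorphism $\wD(\bV,H)\wo_{\wD(\bU,H)}E[\bU,H]\cong E[\bV,H]$.
\end{enumerate}
Then $\bU\mapsto E[\bU,H]$ defines an object of $\cC_{\bX/G}$.
\end{lem}
\begin{proof}
The extensions are unique by density, so they satisfy every identity satisfied by the structure maps of $\cE$. By (i) the Fr\'echet space $E[\bU,H]$ is independent of $H$. We obtain an equivariant presheaf to which (F2) applies.
\end{proof}

\subsection{Induction of summable families}\label{IndSect}
Let $(\bU,H)$ be small, let $B\leq H$ be closed and let $N$ be a coadmissible $\wD(\bU,B)$-module. Put $I_B^HN:=\wD(\bU,H)\wo_{\wD(\bU,B)}N$. By (F1),
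\begin{equation}\label{LocalInd}(I_B^HN)_n=D_n(H)\otimes_{D_n(B)}N_n=\bigoplus_{h\in H/BH_n}h\otimes N_n.\end{equation}
In particular $I_B^H$ reflects isomorphisms.

Let $S$ be a $G$-set with closed stabilisers. A \emph{family over $S$} consists of objects $\cN_s\in\cC_{\bX/G_s}$ for $s\in S$ and continuous semilinear maps $g:\cN_s(\bU)\to\cN_{gs}(g\bU)$ for $g\in G$. These maps must commute with restriction, be compatible with multiplication in $G$, and give the equivariant structure of $\cN_s$ when $g\in G_s$. The twisting functors of \cite[Proposition 2.2.4]{Ard} identify the category of families with $\prod_{s\in G\backslash S}\cC_{\bX/G_s}$. Sums and products over a set of orbits are always taken over representatives.

\begin{defn}\label{Summable}
A family $\cN$ is \emph{summable} if $(I_{H_s}^H\cN_s(\bU))_{s\in H\backslash S}$ is null for every small $(\bU,H)$. Equivalently, for each $n$ the set $\{s:\cN_s(\bU)_n\neq0\}$ is a finite union of $H$-orbits.
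\end{defn}

For $S=G/P$ we identify a family with its member in $\cC_{\bX/P}$ and write $\ind_P^G$ for the functor below. When $G/P$ is compact it is the functor of \cite[\S2.2]{Ard}, and part (b) is in \cite[\S3.2]{AS}.

\begin{prop}\label{Ind}
For a summable family $\cN$ there is an object $\ind\cN\in\cC_{\bX/G}$, functorial in $\cN$, such that for all small $(\bU,H)$
\begin{equation}\label{Levels}(\ind\cN)(\bU)=\prod_{s\in H\backslash S}I_{H_s}^H\cN_s(\bU),\qquad(\ind\cN)(\bU)_n=\bigoplus_{s\in H_n\backslash S}\cN_s(\bU)_n.\end{equation}
It comes with an equivariant collection of continuous $\cD$-linear maps $\iota_s:\cN_s\to\ind\cN$, and the following hold.
\be
\item Each $\iota_s$ is injective. Its image on $\bU$ consists of the sections whose image in every level $n$ lies in the summand indexed by $H_ns$. If $s\neq t$, the images of $\iota_s$ and $\iota_t$ meet in zero.
\item For $\cM\in\cC_{\bX/G}$, morphisms $\ind\cN\to\cM$ correspond bijectively to equivariant collections of continuous $\cD$-linear maps $\cN_s\to\cM$.
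\item The functor $\ind$ reflects isomorphisms.
\ee
\end{prop}
\begin{proof}
Let $E[\bU,H]$ be the product in \eqref{Levels}. For a representative $s$, $h\in H$ and $m\in\cN_s(\bU)$, set $\iota_{hs}(hm):=h\otimes m$. By Lemma \ref{Null} and \eqref{LocalInd}, $E[\bU,H]$ is coadmissible with the stated levels, and $\cE(\bU):=\bigoplus_{s\in S}\cN_s(\bU)$ has dense image in it.

A continuous $\cD(\bU)\rtimes H_s$-linear map from $\cN_s(\bU)$ to a coadmissible $\wD(\bU,H)$-module $M$ is $\wD(\bU,H_s)$-linear, by density. So every $H$-equivariant collection of continuous $\cD(\bU)$-linear maps $\cN_s(\bU)\to M$ extends uniquely to a morphism $E[\bU,H]\to M$. This universal property gives the continuous extensions required in Lemma \ref{Glue}.

The map in (i) is bijective on level $n$ whenever $H_n\leq J$, because the second formula in \eqref{Levels} involves only $D_n$ and $H_n$. For (iii), associativity of $\wo$ \cite[Corollary 7.4]{DCapOne} and (F2) for $\cN_s$ give
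\[\wD(\bV,H)\wo_{\wD(\bU,H)}I_{H_s}^H\cN_s(\bU)\cong I_{H_s}^H\cN_s(\bV),\]
and we take the product using Lemma \ref{Null}. This constructs $\ind\cN$.

Part (b) follows from the universal property; the resulting maps commute with restriction and with $G$ by density. Parts (a) and (c) are read off from \eqref{Levels}. Here we use that $H_ns\neq H_nt$ for $s\neq t$ and large $n$, because $G_s$ is closed.
\end{proof}

\subsection{Systems of imprimitivity}
Let $G$ act by homeomorphisms, with closed stabilisers, on a totally separated space $S$.

\begin{defn}\label{System}
A \emph{system of imprimitivity} on $\cM\in\cC_{\bX/G}$ over $S$ consists of continuous $\cD$-linear endomorphisms $e_C$ of $\cM$, one for each clopen $C\subseteq S$, such that
\be
\item $e_{C\cap C'}=e_Ce_{C'}$, $e_C+e_{S\setminus C}=1$ and $ge_C=e_{gC}\,g$ for $g\in G$;
\item for each small $(\bU,H)$ there is a compact $H$-stable subset $T\subseteq S$, on which $H$ acts continuously, such that $e_C$ vanishes on $\cM_{|\bU}$ whenever $C\cap T=\emptyset$.
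\ee
A morphism of pairs $(\cM,e)$ is a morphism in $\cC_{\bX/G}$ commuting with all the $e_C$.
\end{defn}

\begin{thm}\label{Imprim}
Let $e$ be a system of imprimitivity on $\cM$, and let $\cN_s:=\bigcap_{C\ni s}e_C\cM$. Then $\cN$ is a summable family over $S$, and the inclusions $\cN_s\subseteq\cM$ induce an isomorphism $\ind\cN\congs\cM$.
\end{thm}
\begin{proof}
Fix a small pair $(\bU,H)$ and a set $T$ as in Definition \ref{System}(b), and write $M:=\cM(\bU)$. Compactness of $T$ and total separatedness of $S$ have three consequences. The space $T$ is profinite. Each clopen subset of $T$ is the trace of a clopen subset of $S$. Each $s\notin T$ has a clopen neighbourhood missing $T$, so that $\cN_s(\bU)=0$. As the action of $e_C$ on $M$ depends only on $C\cap T$, we index these operators by the clopen subsets of $T$.

\emph{Step 1: one level.} Let $\cB_n$ be the Boolean algebra of $H_n$-stable clopen subsets of $T$, that is, of clopen subsets of the profinite space $H_n\backslash T$. Every clopen subset of $T$ lies in $\cB_n$ for large $n$. If $C\in\cB_n$, then $e_C$ is $\wD(\bU,H_n)$-linear by density, so by (F1) it induces a $D_n$-linear idempotent on $M_n$. Since $M$ has dense image in each level, these idempotents commute with the transition maps and satisfy the relations of Definition \ref{System}(a) for $g\in H$.

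An infinite Boolean algebra contains infinitely many pairwise disjoint non-zero elements, whereas the Noetherian $D_n$-module $M_n$ contains no infinite direct sum. So $\cB_n$ acts on $M_n$ through a finite quotient. By Stone duality, this quotient is given by restriction to a finite subset of $H_n\backslash T$. Therefore
\[M_n=\bigoplus_{o\in H_n\backslash T}M_n(o),\qquad M_n(o):=\bigcap_{o\subseteq C\in\cB_n}e_CM_n,\]
with only finitely many non-zero summands, and $hM_n(o)=M_n(ho)$ for $h\in H$. For $s\in T$ put $N_{s,n}:=M_n(H_ns)$. This is a finitely generated $D_n(H_s)$-module. Grouping the summands by $H$-orbits gives
\begin{equation}\label{OneLevel}M_n=\bigoplus_{s\in H\backslash T}D_n(H)\otimes_{D_n(H_s)}N_{s,n}.\end{equation}

\emph{Step 2: the limit.} Since $\cB_n\subseteq\cB_{n+1}$, the transition map sends $N_{s,n+1}$ into $N_{s,n}$. It induces
\[\psi_{s,n}:D_n(H_s)\otimes_{D_{n+1}(H_s)}N_{s,n+1}\longrightarrow N_{s,n}.\]
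Under \eqref{OneLevel}, the isomorphism $D_n(H)\otimes_{D_{n+1}(H)}M_{n+1}\cong M_n$ is the direct sum of the maps $D_n(H)\otimes_{D_n(H_s)}\psi_{s,n}$. As $D_n(H)$ is free over $D_n(H_s)$, each $\psi_{s,n}$ is bijective. So $N_s:=\varprojlim N_{s,n}$ is a coadmissible $\wD(\bU,H_s)$-module, and its canonical topology is the one induced from $M$.

An element $m\in M$ lies in $N_s$ exactly when $(1-e_C)m$ vanishes in $M_n$ for all $n$ and all $C\in\cB_n$ containing $s$. Because every $C$ lies in $\cB_n$ for large $n$, this says that $N_s=\cN_s(\bU)$. Now \eqref{OneLevel} shows that the modules $I_{H_s}^H\cN_s(\bU)$ form a null collection and that
\begin{equation}\label{LocalIso}\prod_{s\in H\backslash S}I_{H_s}^H\cN_s(\bU)\congs\cM(\bU).\end{equation}

\emph{Step 3: localisation.} Let $\bV\subseteq\bU$ with $(\bV,H)$ small, and consider the natural maps
\[\rho_s:\wD(\bV,H_s)\wo_{\wD(\bU,H_s)}\cN_s(\bU)\longrightarrow\cN_s(\bV).\]
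By \eqref{LocalIso} for $\bU$ and for $\bV$, Lemma \ref{Null} and associativity of $\wo$, the product of the maps $I_{H_s}^H\rho_s$ is the isomorphism of (F2) for $\cM$. Hence each $\rho_s$ is an isomorphism. As $H$ shrinks, the groups $H_s$ are cofinal among the open subgroups of $G_s$, so $\cN_s\in\cC_{\bX/G_s}$ by (F2). The equivariant structure of $\cM$ makes $\cN$ a family, and \eqref{LocalIso} completes the proof.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{A}]
For $z\in Z_s$ we have $G_s=\{g:f(gz)=s\}$, which is closed by (F4).

Let $\cM\in\cC^Z_{\bX/G}$. Locally constant functions on $Z$ act on any sheaf supported on $Z$. For a clopen $C\subseteq S$, let $e_C$ be the action of the characteristic function of $f^{-1}(C)$. It is the projection onto the first summand in
\[\cM=\cH^0_{f^{-1}(C)}(\cM)\oplus\cH^0_{f^{-1}(S\setminus C)}(\cM).\]
On $\bU\in\bX_w(\cT)$ both summands are closed $\cD(\bU)$-submodules, so $e_C$ is $\cD$-linear, and it is continuous by the Open Mapping Theorem. The relations in Definition \ref{System}(a) are clear.

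For small $(\bU,H)$ let $T:=f(Z\cap\tU)$, which is compact and $H$-stable. If $C$ is clopen in $T$, then $f^{-1}(C)\cap\tU$ is quasi-compact and open in $Z\cap\tU$. So it equals $Z\cap\tV$ for some quasi-compact admissible open $\bV\subseteq\bU$, and the open subgroup $H\cap G_\bV$ stabilises $C$. Hence $H$ acts continuously on $T$, and $e$ is a system of imprimitivity.

Since $\bigcap_{C\ni s}f^{-1}(C)=Z_s$, we have $\bigcap_{C\ni s}e_C\cM=\cH^0_{Z_s}(\cM)$. By Theorem \ref{Imprim}, these sheaves form a summable family $\Phi\cM$, and the natural map $\varepsilon:\ind\Phi\cM\to\cM$ is an isomorphism.

Conversely, let $\cN$ be a summable family with $\cN_s$ supported on $Z_s$. By \eqref{Levels}, $\ind\cN$ is supported on $Z$. The maps $\iota_s$ define $\eta:\cN\to\Phi\ind\cN$, and $\varepsilon\circ\ind(\eta)$ is the identity by Proposition \ref{Ind}(b). So $\ind(\eta)$ is an isomorphism, and so is $\eta$ by Proposition \ref{Ind}(c).
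\end{proof}

\begin{proof}[Proof of Corollary \ref{Points}]
Because $\bX$ is quasi-separated, a classical point outside an affinoid subdomain $\bU$ has an affinoid neighbourhood missing $\bU$. So the sets $Z\cap\bU$ are clopen in $Z$, and they separate points. Apply Theorem \ref{A} with $f$ the identity of $Z$. By \cite[Theorem B]{Ard}, the objects of $\cC^{\{x\}}_{\bX/G_x}$ are the modules $\iota_+V^*$, with $V$ an admissible smooth $G_x$-representation.

To translate summability, let $(\bU,H)$ be small, let $x\in\bU$ have maximal ideal $\fm$, and put $B=H_x$ and $B_n=B\cap H_n$. Side-switching \cite[\S3.1]{Ard} tensors each level with an invertible $\cO(\bU)$-module, so we may work with right modules. Then
\[(\iota_+V^*)(\bU)=V^*\wo_{D^\infty(B,K)}\wD(\bU,B)/\fm\wD(\bU,B);\]
this is the definition on a basis \cite[\S3.4]{Ard}, and the formula commutes with localisation. An element of $B_n$ equals $\exp(\xi)$ in $D_n$ for a vector field $\xi$ vanishing at $x$, so it acts trivially on the left of $D_n(B)/\fm D_n(B)$. This quotient is the direct sum of the $B/B_n$-translates of $D_n/\fm D_n\neq0$. The $n$-th level is therefore $(V^{B_n})^*\otimes_KD_n/\fm D_n$, and it vanishes if and only if $V^{B_n}=0$. The result follows, because every compact open subgroup contains some $H_n$ and every affinoid is a finite union of members of $\bX_w(\cT)$.
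\end{proof}

\section{The orbit of a Zariski closed subset}

In this section $\bY$ is Zariski closed in $\bX$, with its reduced structure, and $P=G_\bY$, a closed subgroup by (F4). For $s=gP\in G/P$ we write $\bY_s:=g\bY$.

\subsection{Proper orbits}
For an affinoid subdomain $\bU$, let $T_\bU:=\{s\in G/P:\bY_s\cap\bU\neq\emptyset\}$. It is stable under the open subgroup $G_\bU$, so it is clopen. Thus the orbit of $\bY$ is proper if and only if $H\backslash T_\bU$ is finite for all small $(\bU,H)$, and it suffices to test the members of one admissible covering. By density, $\tY_s$ meets $\tU$ if and only if $s\in T_\bU$.

\begin{lem}\label{Proper}
Let $S\subseteq G/P$ be clopen, and suppose that $S\cap T_\bU$ is compact for all $\bU$. Then $S\tY$ is closed in $\tX$. If the orbit of $\bY$ is regular, there is a continuous map $f:S\tY\to S$ with fibres $\tY_s$.
\end{lem}
\begin{proof}
We have $S\tY\cap\tU=Q\tY\cap\tU$ for any compact $Q\subseteq G$ with image $S\cap T_\bU$, so $S\tY$ is closed by (F4). The set $\tY_s\cap\tY_t$ is the Huber space of $\bY_s\cap\bY_t$, so regularity makes $f$ well defined. For clopen $C\subseteq S$, both $f^{-1}(C)=C\tY$ and its complement in $S\tY$ are closed by the first statement. Hence $f$ is continuous.
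\end{proof}

\begin{prop}\label{Suff}
If the orbit of $\bY$ is regular and proper, then the induction equivalence holds for $(\bX,\bY,G)$.
\end{prop}
\begin{proof}
We may assume $\bY\neq\emptyset$. Apply Theorem \ref{A} to the map $f:G\tY\to G/P$ of Lemma \ref{Proper}. Every $\cN\in\cC^\bY_{\bX/P}$ is summable, because $\cN_s(\bU)=0$ for $s\notin T_\bU$.
\end{proof}

\subsection{A module that is non-zero at every level}
Let $\Omega^j_\bY$ be the coherent sheaf of K\"ahler $j$-forms on $\bY$, and let $\Omega$ be the canonical bundle of $\bX$. Consider the $P$-equivariant coherent $\cO_\bX$-module
\[\cF:=\Omega^{-1}\otimes_\cO\bigoplus_{j\geq0}\Omega^j_\bY.\]

\begin{lem}\label{KY}
There is an object $\cK_\bY\in\cC^\bY_{\bX/P}$ such that for every small $(\bU,H)$, with $B=H\cap P$ and $B_n=H_n\cap P$,
\[\cK_\bY(\bU)_n=D_n(B)\otimes_{\cO(\bU)\rtimes B}\cF(\bU)=D_n\otimes_{\cO(\bU)\rtimes B_n}\cF(\bU).\]
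The corresponding family over $G/P$ is $(\cK_{\bY_s})_s$.
\end{lem}
\begin{proof}
Let $B$ be any $\bU$-small subgroup of $P$. The modules $D_n(B)\otimes_{\cO(\bU)\rtimes B}\cF(\bU)$ are finitely generated and compatible with base change in $n$. They are therefore the levels of a coadmissible module $E[\bU,B]$. This module is universal for $\cO(\bU)\rtimes B$-linear maps from $\cF(\bU)$ to coadmissible $\wD(\bU,B)$-modules, so it does not depend on the presentation. The image of $\cE(\bU):=\cD(\bU)\otimes_{\cO(\bU)}\cF(\bU)$ in it is dense.

If $B_n\leq B'\leq B$, then $D_n(B)=D_n(B')\otimes_{\cO(\bU)\rtimes B'}(\cO(\bU)\rtimes B)$, as one sees from coset representatives. This gives the second formula, and also condition (i) of Lemma \ref{Glue}. Condition (ii) and the last statement hold by transport of structure. Condition (iii) follows level by level from $\cF(\bV)=\cO(\bV)\otimes_{\cO(\bU)}\cF(\bU)$. Finally $E[\bU,B]=0$ if $\bU\cap\bY=\emptyset$.
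\end{proof}

\begin{prop}\label{Nonzero}
If $(\bU,H)$ is small and $\bY\cap\bU\neq\emptyset$, then $\cK_\bY(\bU)_n\neq0$ for all $n\geq0$.
\end{prop}
\begin{proof}
By \cite[Lemma 3.1.6]{Ard}, $\Omega(\bU)$ is a right $D_n$-module on which $b\in B_n$ acts by the natural action of $b^{-1}$. Hence $\Omega(\bU)\otimes_{D_n}\cK_\bY(\bU)_n$ is the space of $B_n$-coinvariants of $\bigoplus_j\Omega^j_A$, where $A:=\cO(\bY\cap\bU)$. Let $m=\dim A$. We construct a non-zero $B_n$-invariant linear map on $\Omega^m_A$; it need not be continuous.

Choose a finite injection $R:=K\langle z_1,\dots,z_m\rangle\to A$. It is generically \'etale, since $A$ is reduced and $K$ has characteristic zero. The trace at the generic point of $R$ gives $R$-linear maps $\Tr:\Omega^j_A\to\mathrm{Frac}(R)\otimes_R\Omega^j_R$ commuting with $d$. They take values in the free module $\Omega^j_R$. Indeed, this may be checked at a prime of height one with uniformiser $t$. After normalising $A$ and passing to a strict henselisation, each branch has the form $u^e=t$, and the traces of $u^a$ and of $u^a\,du=u^{a+1}\,dt/(et)$ are regular for $a\geq0$. On forms pulled back from $R$, the trace is multiplication by the generic degree. So we obtain a surjection
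\[\tau:\Omega^m_A\longrightarrow\Omega^m_R/d\Omega^{m-1}_R.\]

The target is non-zero. For $m=0$ it is $K$. For $m>0$, the coefficient of $(z_1\cdots z_m)^{p^k-1}$ in an exact $m$-form is $p^kc_k$ with $c_k\to0$, so the form $\sum_kp^k(z_1\cdots z_m)^{p^k-1}dz_1\wedge\cdots\wedge dz_m$ is not exact.

Let $b\in B_n$. It acts on $\cO(\bU)$ as $\exp(\xi)$ with $\xi\in p^\epsilon\cL$. The derivation $\xi=\log b$ preserves the closed ideal of $\bY\cap\bU$. On differential forms, $b$ and $\exp(\Lie_\xi)$ are algebra automorphisms that commute with $d$ and agree on functions, so they are equal. For $\omega\in\Omega^m_A$, Cartan's formula gives
\[(b-1)\omega=\Lie_\xi\omega'=d\,i_\xi\omega'+i_\xi\,d\omega',\qquad\text{where }\omega':=\sum_{k\geq0}\frac{\Lie_\xi^k\omega}{(k+1)!}.\]
The first term is killed by $\tau$ because $\Tr$ commutes with $d$. The second is killed because $\Omega_A^{m+1}$ is a torsion $R$-module and $i_\xi$ is $A$-linear. Thus $\tau$ is $B_n$-invariant.
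\end{proof}

\subsection{Necessity of the two conditions}
\begin{proof}[Proof of Theorem \ref{B}]
(a) Sufficiency is Proposition \ref{Suff}. Conversely, if the induction equivalence holds, then $\cK_\bY\cong\cH^0_\bY(\cM)$ for some $\cM\in\cC_{\bX/G}$. This gives an equivariant collection of continuous injections $\cK_{\bY_s}\to\cM$.

Let $(\bU,H)$ be small and let $S$ be a finite union of $H$-orbits in $T_\bU$. Induce the $H$-equivariant family $(\cK_{\bY_s}|_\bU)_{s\in S}$ to an object $\cM'\in\cC_{\bU/H}$. By Lemma \ref{Proper}, Theorem \ref{A} applies to the action of $H$ on $\bU$ and the map $S\tY\cap\tU\to S$. It shows that $\cH^0_{\bY_s}(\cM')=\cK_{\bY_s}|_\bU$ for $s\in S$. So the kernel of the natural map $\cM'\to\cM_{|\bU}$ has no non-zero local section supported on any of these $\bY_s$, and it vanishes by Theorem \ref{A} again.

Taking $0$-th levels, we see that the modules $(I_{H_s}^H\cK_{\bY_s}(\bU))_0$, for $s\in H\backslash T_\bU$, embed in $\cM(\bU)_0$ and that their sum is direct. They are all non-zero, by \eqref{LocalInd} and Proposition \ref{Nonzero} applied to $\bY_s$. Since $\cM(\bU)_0$ is Noetherian, $H\backslash T_\bU$ is finite.

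(b) By (a), it is enough to show that the induction equivalence implies regularity. Suppose that $y\in\bY$ and $gy\in\bY$ for some $g\notin P$. By hypothesis $Q_\bU:=\{h\in G:hy\in\bU\}$ is compact for every affinoid $\bU$. So the $P$-orbit of $y$ is proper, and we can form
\[\cN:=\ind_{P_y}^P\cK_{\{y\}}\in\cC^\bY_{\bX/P},\]
where $\cK_{\{y\}}$ is constructed for the action of $P$. If $\cN(h^{-1}\bU)\neq0$, then $h\in Q_\bU P$. Hence $\cN$ is summable over $G/P$, and $\ind_P^G\cN\in\cC^{G\bY}_{\bX/G}$. By Proposition \ref{Ind}(b), this object represents the functor $\cM\mapsto\Hom(\cN,\cH^0_\bY(\cM))$ on $\cC^{G\bY}_{\bX/G}$. As $\cH^0_\bY$ is an equivalence, the map $\iota_P:\cN\to\cH^0_\bY(\ind_P^G\cN)$ is an isomorphism.

By Proposition \ref{Nonzero}, $\cN$ has a non-zero local section $m$ supported at $y$. Then $\iota_{gP}(gm)$ is supported at $gy\in\bY$, but it is not in the image of $\iota_P$, by Proposition \ref{Ind}(a). This is a contradiction.

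(c) For $\varphi$ as in the statement, the stabiliser of $\varphi^{-1}\bY$ is $P$, and the orbit of $\varphi^{-1}\bY$ is regular if and only if that of $\bY$ is. The image of an affinoid of $\bX'$ lies in finitely many affinoids of $\bX$, so properness passes from $\bY$ to $\varphi^{-1}\bY$. One implication now follows from (a).

For the other, choose small pairs $(\bU_i,J_i)$ such that the $\bU_i$ form an admissible covering of $\bX$, and let
\[\bX':=\coprod_i\ \coprod_{g\in G/J_i}g\bU_i\longrightarrow\bX.\]
The natural action of $G$ on $\bX'$ is continuous and satisfies the hypothesis of (b). So the orbit of $\varphi^{-1}\bY$ is regular and proper. Hence the orbit of $\bY$ is regular and every $T_{\bU_i}$ is compact.
\end{proof}

\begin{ex}\label{Alt}
Let $G$ be the discrete group of finitely supported even permutations of $\mathbb N$. It is simple and contains $(\Z/2\Z)^r$ for every $r$, so its finite dimensional $K$-representations are trivial. Let $\bX$ be the disjoint union of copies of $\Sp K$ indexed by the $G$-set $\{*\}\sqcup G$, and let $\bY=\{*,1\}$. Then $P=1$ and $G\bY=\bX$. Taking stalks at $*$ and $1$ identifies both $\cC_{\bX/G}$ and $\cC^\bY_{\bX/P}$ with the category of pairs of finite dimensional vector spaces. So the induction equivalence holds, although the orbit of $\bY$ is neither regular nor proper.
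\end{ex}

\subsection{Induction without regularity}
A section of an induced module is only a limit of finite sums of sections of the $\cN_s$. The next Lemma shows that its support is nevertheless controlled by them.

\begin{lem}\label{Hull}
Let $\cN$ be a summable family, let $(\bU,H)$ be small and let $W\subseteq\tX$ be closed and $H$-stable. Let $m\in(\ind\cN)(\bU)$ be supported on $W$. If $\cH^0_W(\cN_s)(\bU)=0$, then the component of $m$ in $I_{H_s}^H\cN_s(\bU)$ is zero.
\end{lem}
\begin{proof}
Write $N:=\cN_s(\bU)$. For $h\in H$ and $k\geq0$, let $m_{k,h}\in N_k$ be the component indexed by $H_ks$ of the image of $h^{-1}m$ in the $k$-th level \eqref{Levels}. We must show that all the $m_{k,h}$ vanish.

For $k\geq n$, let $L^k_n$ be the $D_n(H_s)$-submodule of $N_n$ generated by the images of the $m_{k,h}$, $h\in H$. In $N_k$ we have
\[m_{k,h}=\sum_{h'\in H_sH_k/H_sH_{k+1}}h'\cdot m_{k+1,hh'},\]
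and the elements $h'$ lie in $D_k(H_s)$. So $L_n^k\subseteq L_n^{k+1}$. The union $L_n:=\bigcup_kL_n^k$ is finitely generated because $N_n$ is Noetherian, and it is generated by the image of $L_{n+1}$. Since $D_n(H_s)$ is flat over $D_{n+1}(H_s)$, the $L_n$ are the levels of a coadmissible submodule $L\subseteq N$.

Let $\bV\subseteq\bU$ be an affinoid with $\tV\cap W=\emptyset$. Every $h^{-1}m$ vanishes on $\bV$, because $W$ is $H$-stable. Apply (F3) to a $\bV$-small open subgroup of $H$. For large $k$, restriction to $\bV$ induces a map of $k$-th levels which respects the direct sums in \eqref{Levels}. So all the $m_{k,h}$ vanish in $\cN_s(\bV)_k$. It follows that $L_n$ maps to zero in $\cN_s(\bV)_n$ for large $n$, and therefore $L$ restricts to zero on $\bV$. Hence $L\subseteq\cH^0_W(\cN_s)(\bU)=0$, and $m_{k,h}\in L_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since the orbit is proper, every $\cN\in\cC^\bY_{\bX/P}$ is summable over $G/P$. Write $s_0$ for the identity coset.

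(a) Let $C\subseteq G/P$ be clopen and let $\bU\in\bX_w(\cT)$. Choose a $\bU$-small $H$ stabilising the compact open set $C\cap T_\bU$, and let $e_C$ be the projection of $(\ind_P^G\cN)(\bU)$ onto the factors in \eqref{Levels} indexed by this set. It is the unique continuous map which is the identity on $\iota_s\cN_s(\bU)$ for $s\in C$ and is zero on it for $s\notin C$. So the $e_C$ form a system of imprimitivity, with $T=T_\bU$. The sheaf $e_C\ind_P^G\cN$ vanishes on every affinoid missing the closed set $C\tY$.

Conversely, given a pair $(\cM,e)$, Theorem \ref{Imprim} gives $\cN_{s_0}\in\cC_{\bX/P}$ and an isomorphism $\ind_P^G\cN_{s_0}\cong\cM$. It commutes with the $e_C$ by density. If $(\bV,J)$ is small and $\bV\cap\bY=\emptyset$, then $\tV\cap J\tY=\emptyset$, so $\cN_{s_0}(\bV)\subseteq e_{Js_0}\cM(\bV)=0$. Thus $\cN_{s_0}$ is supported on $\bY$. The other composite is isomorphic to the identity by the last paragraph of the proof of Theorem \ref{A}.

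(b) Let $(\bU,H)$ be small and let $m\in(\ind_P^G\cN)(\bU)$ be supported on $\bY$. Fix $n$ and put $W:=H_n\tY$. If $s=gP\notin H_ns_0$, then $\tY\cap g^{-1}W\subseteq\Delta$, so $\cH^0_W(\cN_s)=0$ by hypothesis. Lemma \ref{Hull}, applied with $H_n$ in place of $H$, shows that the image of $m$ in the $n$-th level lies in the summand indexed by $H_ns_0$. This holds for all $n$, so $m\in\iota_{s_0}\cN(\bU)$ by Proposition \ref{Ind}(a). Full faithfulness now follows from Proposition \ref{Ind}(b).

(c) It suffices to show that $\Delta$ has empty interior in $\tY$. An irreducible $\bY$ is equidimensional, and $\bY\cap g\bY$ has smaller dimension for $g\notin P$ \cite[\S2.2]{Conrad}. Let $\bV$ be a non-empty affinoid subdomain of $\bY$. Choose a finite surjection from $\bV$ to a polydisc, and a point of $\tV$ above the Gauss point. This point lies on no Zariski closed subset of smaller dimension, so it is not in $\Delta$.
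\end{proof}

\section{A simple module that is not induced}

We first construct a module over the weight zero part of $\wD(\Sp K\langle x,y\rangle)$ for a torus action, and then extend scalars. The first step is an approximation by conjugation in the manner of Anosov and Katok \cite{AK}. The second is the usual passage between a ring of differential operators and its torus invariants, as in \cite{MV}.

\subsection{A logarithmic connection}
Choose positive integers $k_1,k_2,\dots$ with
\[k_{i+1}>2(k_1+\cdots+k_i)\quad\text{and}\quad k_{i+1}\equiv-k_i\pmod{p^{5ik_i}}.\]
Let $\lambda:=\lim(-1)^{i+1}k_i\in\Z_p$ and $\varepsilon_i:=k_i+(-1)^i\lambda$, so that $|\varepsilon_i|\leq p^{-5ik_i}$. Then $\lambda\notin\Z$: otherwise, for large $i$, $\varepsilon_i$ would be an integer between $1$ and $2k_i$ divisible by $p^{5ik_i}$.

Let $E_i$ be the $2\times2$ matrix unit $E_{12}$ for odd $i$ and $E_{21}$ for even $i$. Define operators on $K[t]^2$ by
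\[\nabla_0:=t\frac d{dt}+\diag(0,\lambda),\quad u_i:=1+t^{k_i}E_i,\quad g_i:=u_1\cdots u_i,\quad\nabla_i:=g_i\nabla_0g_i^{-1}.\]
Since $[\nabla_0,t^{k_i}E_i]=\varepsilon_it^{k_i}E_i$ and $E_i^2=0$, we have
\begin{equation}\label{Diff}\nabla_i-\nabla_{i-1}=-\varepsilon_i\,t^{k_i}g_{i-1}E_ig_{i-1}^{-1}.\end{equation}
For $n\geq1$ let $R_n:=K\langle p^{2n}t\rangle$, with Gauss norm $|\cdot|_n$. Let $V_n:=R_n^2$, with the norm $\|v\|_n:=|g_n^{-1}v|_n$. The Fr\'echet space $V:=\varprojlim V_n$ consists of pairs of entire functions; let $v_1,v_2$ be its standard basis vectors.

\begin{lem}\label{Conn}
The $\nabla_i$ converge to an operator $\nabla=t\frac d{dt}+\Lambda(t)$, where $\Lambda$ has entire entries and $\Lambda(0)=\diag(0,\lambda)$. Let $\nu:=t^{-1}\nabla(\nabla-\lambda)$.
\be
\item $\nabla$ and $\nu$ preserve $V_n$, with $\|\nabla\|_n\leq1$ and $\|\nu\|_n\leq p^{-2n}$.
\item $\nabla$ has no eigenvector in $K\langle t\rangle^2$.
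\item The only non-zero closed subspace of $V$ stable under $t$, $\nabla$ and $\nu$ is $V$.
\ee
\end{lem}
\begin{proof}
For $i>n$, \eqref{Diff} shows that $g_n^{-1}(\nabla_i-\nabla_{i-1})g_n$ is $\varepsilon_i$ times a matrix over $\Z[t]$ of degree less than $2k_i$. So its norm is at most $p^{-5ik_i+4nk_i}\leq p^{-i}$. This proves convergence, and also $\|\nabla\|_n\leq1$, because $g_n^{-1}\nabla_ng_n=\nabla_0$. As $\Lambda(0)(\Lambda(0)-\lambda)=0$, the operator $\nabla(\nabla-\lambda)$ maps $V_n$ into $tV_n$. Multiplication by $t$ multiplies $\|\cdot\|_n$ by $p^{2n}$, and (a) follows.

(b) The $g_i$ converge $t$-adically to some $g\in\mathrm{GL}_2(\Z[[t]])$, and $\nabla=g\nabla_0g^{-1}$ on $K[[t]]^2$. Since $\lambda\notin\Z$, the eigenvectors of $\nabla$ in $K[[t]]^2$ are the scalar multiples of the $t^agv_j$. The coefficient of $t^{k_i}$ in $g$ is $E_i$. So each column of $g$ has infinitely many coefficients equal to $1$, and it does not lie in $K\langle t\rangle^2$.

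(c) It suffices to show that a non-zero $R_n$-submodule $L\subseteq V_n$ stable under $\nabla$ and $\nu$ equals $V_n$. Note that $R_n$ is a principal ideal domain.

Suppose that $L$ has rank one. Its saturation $R_nv$ is $\nabla$-stable, so $\nabla v=bv$ with $b=\sum b_kt^k\in R_n$. By (a), $|b|_n\leq1$, so $|b_k|\leq p^{-2k}$. Then $c:=\sum_{k\geq1}b_kt^k/k$ has norm at most $p^{-2}$ in $K\langle t\rangle$, and $\exp(-c)v\in K\langle t\rangle^2$ is an eigenvector of $\nabla$. This contradicts (b).

So $L$ has rank two and $V_n/L$ is finite dimensional. We have
\[[\nabla,t]=t,\quad[\nabla,\nu]=-\nu,\quad t\nu=\nabla(\nabla-\lambda),\quad\nu t=(\nabla+1)(\nabla+1-\lambda).\]
If $V_n/L\neq0$, choose eigenvalues $\mu$ and $\mu+r$ of $\nabla$ on $(V_n/L)\otimes_K\overline K$, with $r\geq0$ an integer, such that $\mu-1$ and $\mu+r+1$ are not eigenvalues. Then $\nu$ kills the first eigenspace and $t$ kills the second. Hence $\mu$ and $\mu+r+1$ both lie in $\{0,\lambda\}$, which is impossible because $\lambda\notin\Z$.
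\end{proof}

\subsection{The module on the bidisc}
Let $\bX=\Sp K\langle x,y\rangle$ and $A:=\wD(\bX)=\varprojlim A_n$, where $A_n$ has the orthonormal basis $x^ay^b(p^n\partial_x)^c(p^n\partial_y)^d$. Give $x,\partial_y$ weight $1$ and $y,\partial_x$ weight $-1$. Let $A^j$ be the closed span of the monomials of weight $j$. The projections $A\to A^j$ are continuous, and each element of $A$ is the sum of its projections. The commutator with $\theta:=x\partial_x-y\partial_y$ acts on $A^j$ by $j$.

\begin{lem}\label{WeightZero}
$V$ is a Fr\'echet $A^0$-module, with
\[\partial_x\partial_y\mapsto t,\qquad xy\mapsto\nu,\qquad\partial_xx\mapsto-\nabla,\qquad\partial_yy\mapsto\lambda-\nabla.\]
In particular, $\theta$ acts on $V$ by $-\lambda$.
\end{lem}
\begin{proof}
Put $t=\xi\eta$. On $K[\xi^{\pm1},\eta^{\pm1}]\otimes_{K[t^{\pm1}]}V[1/t]$ define commuting operators
\[\Theta_1(\xi^a\eta^b\otimes v)=\xi^a\eta^b\otimes(\nabla+a)v,\qquad\Theta_2(\xi^a\eta^b\otimes v)=\xi^a\eta^b\otimes(\nabla-\lambda+b)v.\]
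The operators $\partial_x=\xi$, $\partial_y=\eta$, $x=-\xi^{-1}\Theta_1$ and $y=-\eta^{-1}\Theta_2$ satisfy the relations of the Weyl algebra. The four elements in the statement act on $1\otimes V$ as stated.

By induction on the degree, each basis monomial of $A_n$ of weight zero lies in the ring generated over $\Z$ by $p^{2n}\partial_x\partial_y$, $xy$, $p^n\partial_xx$ and $p^n\partial_yy$. By Lemma \ref{Conn}(a), it therefore preserves $V$ and has operator norm at most $1$ for $\|\cdot\|_n$. So the action extends continuously to $A^0$.
\end{proof}

The map $A^0\oplus A^0\to V$ given by $(a_1,a_2)\mapsto a_1v_1+a_2v_2$ is continuous. It is surjective, because $A^0$ contains all entire functions of $\partial_x\partial_y$. Let $J^0$ be its kernel, let $J$ be the closure of $AJ^0$ in $A\oplus A$, and define the coadmissible $A$-module
\[M:=(A\oplus A)/J.\]

\begin{prop}\label{Cross}
$M$ is a simple coadmissible $A$-module. It is supported on $\{xy=0\}$, but on neither $\{x=0\}$ nor $\{y=0\}$.
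\end{prop}
\begin{proof}
The weight projections preserve $J$, and the projection of $J$ to weight zero is $J^0$. So each $m\in M$ is a convergent sum of components $m_j\in M^j$, where $\theta$ acts on $M^j$ by $j-\lambda$. By the Open Mapping Theorem, $M^0=V$ as Fr\'echet $A^0$-modules. We make two observations.

(1) \emph{A closed $\theta$-stable subspace $M'$ contains the components of its elements.} If $m\in M'$, then $q(\theta+\lambda)m=\sum_jq(j)m_j$ lies in $M'$ for every polynomial $q$. Since $m_j\to0$, uniform approximation shows that $\sum_jq(j)m_j\in M'$ for every continuous $q:\Z_p\to K$. Take for $q$ the characteristic function of $j+p^r\Z_p$ and let $r\to\infty$.

(2) \emph{If $0\neq m\in M^j$, then some word in $x,y,\partial_x,\partial_y$ sends $m$ to a non-zero element of $V$.} If $y$ and $\partial_x$ both killed $m$, then $\theta m=m$. If $x$ and $\partial_y$ both killed $m$, then $\theta m=-m$. Neither is possible, as $\lambda\notin\Z$. So the weight can be changed by one in either direction without reaching the zero vector.

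By (1) and (2), a non-zero closed submodule of $M$ meets $V$ non-trivially. By Lemma \ref{Conn}(c) it contains $V$, so it equals $M$. Thus $M$ is simple.

Let $\bU$ be an affinoid subdomain on which $xy$ is invertible, and choose $c$ such that $p^c/(xy)$ is power-bounded on $\bU$. By Lemma \ref{Conn}(a), $(xy/p^c)^kv_i\to0$ in $M$ as $k\to\infty$. Hence
\[v_i|_\bU=(p^c/xy)^k\cdot\left((xy/p^c)^kv_i\right)|_\bU\]
tends to zero, and so it is zero. As $v_1,v_2$ generate $M$, we get $\wD(\bU)\wo_AM=0$.

Suppose that $M$ is supported on $\{y=0\}$. By Kashiwara's equivalence \cite{DCapTwo}, \cite[Theorem B]{Ard}, the kernel of $y$ on $M$ is non-zero. It is closed and $\theta$-stable, so by (1) it contains a non-zero homogeneous element, which is killed by $\partial_yy$. Each of $x,y,\partial_x,\partial_y$ sends an eigenvector of $\partial_yy$ to an eigenvector or to zero. So (2) produces an eigenvector of $\partial_yy=\lambda-\nabla$ in $V$, contradicting Lemma \ref{Conn}(b). The same argument with $\partial_xx$ excludes $\{x=0\}$.
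\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\sigma$ generate $G$. By (F2), objects of $\cC_{\bX/G}$ are coadmissible $A$-modules with a semilinear action of $\sigma$. Let $\cM$ be a simple subobject of the finite length object $M\oplus\sigma M$. It is supported on $G\bY$. As an $A$-module, $\cM(\bX)$ is a direct sum of one or two simple modules, each isomorphic to $M$ or $\sigma M$. By Proposition \ref{Cross}, none of these is supported on an axis.

If $\cN\in\cC^\bY_\bX$, then $\ind_1^G\cN=\cN\oplus\sigma\cN$, and each simple $A$-module subquotient of its global sections is supported on an axis. So $\cM$ is not a subquotient of $\ind_1^G\cN$.

The space $\cH^0_\bY(\cM)(\bX)$ is a closed $A$-submodule of $\cM(\bX)$ whose localisation is supported on $\bY$. It is therefore zero. On the other hand $\cM$ is not supported on $\{x=0\}$, so its restriction to $\{x\neq0\}$ is non-zero. This restriction is supported on $\bY$, and so $\cH^0_\bY(\cM)\neq0$.
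\end{proof}

\end{document}
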